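\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{On strongly unextendible mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, three mutually unbiased bases of $\C^{2^n}$ are constructed that have no common unbiased vector; this is the least possible number. In any dimension that is a power of a prime $p$, $p+1$ bases suffice.
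\end{abstract}

\maketitle

\section{Introduction}

A set of mutually unbiased bases (MUBs) of $\C^d$ is \emph{unextendible} if no basis can be added to it, and \emph{strongly unextendible} if there is not even one vector unbiased to all of its members. A complete set, consisting of $d+1$ bases, has both properties. Our subject is the opposite extreme. Any two orthonormal bases have a common unbiased vector \cite{KJR,IW}, so a strongly unextendible set has at least three members. How close one can come to this bound is an open problem \cite{JY,GMMP}, \cite[Sec.~6.10]{MW}.

The problem began with $n$ qubits, where $d=2^n$. Mandayam, Bandyopadhyay, Grassl and Wootters \cite{MBGW} found strongly unextendible sets of size $d/2+1$ for $d=4$ and $8$, and conjectured that this size occurs for all $n>1$. Jedwab and Yen \cite{JY} proved that for even $n$. Sz\'ant\'o \cite{Sz} constructed sets of size $(1-o(1))d$ when $d=p^2$ for a prime $p\equiv3\pmod4$. Computer calculations of Grassl, McNulty, Mi\v sta and Paterek \cite{GMMP} produced strongly unextendible triples for $7\le d\le16$, and led them to conjecture that a particular set of $p+1$ Weyl--Heisenberg eigenbases is unextendible whenever $p$ is the least prime factor of $d$. Nevertheless, in all of the infinite families that we have found in the literature the size exceeds $d/2$. We settle the problem for qubits:

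\begin{theorem}\label{qubits}
For every $n\ge1$, the least size of a strongly unextendible set of MUBs of $\C^{2^n}$ is $3$.
\end{theorem}

More generally, the size $p+1$ predicted in \cite{GMMP} is attained in all prime power dimensions, in all square dimensions, and in a positive proportion of the odd dimensions. Table~\ref{table} lists our examples.

All of them come from the construction of MUBs from nets due to Wocjan and Beth \cite{WB}. A transversal of the net yields an unbiased vector, but there can be unbiased vectors that have nothing to do with transversals (Example~\ref{sixteen}). We insert phases into the construction and show that, when these are algebraically independent, \emph{only the vectors arising from transversals remain} (Theorem~\ref{main}). The proof occupies Section~\ref{proof}, and the resulting sets are in Section~\ref{examples}. Section~\ref{planes} contains a variation in which a divisibility condition takes the place of the absence of transversals.

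\section{Background}\label{background}

Throughout, $p$ is a prime, $k\ge3$, and $\A$ is the field of algebraic numbers. Inner products are linear in the second variable.

\begin{table}[ht]
\caption{Strongly unextendible sets of MUBs of $\C^d$}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Size & Restrictions & Theorem\\ \hline\hline
$2^n$ & $3$ & & \ref{qubits}\\ \hline
$p^n$ & $p+1$ & & \ref{cyclic}\\ \hline
$mN^2$ & $p+1$ & $m$ is $1$ or prime; $p$ is the least prime factor of $d$ & \ref{cyclic}\\ \hline
$qN^2$ & $q+1$ & $q$ is a prime power; $N$ is large in terms of $q$ & \ref{complete}\\ \hline
$p^2m$ & $p+1$ & all prime factors of $m$ exceed $p$ & \ref{plane}\\ \hline
\end{tabular}
\end{table}

\para{Nets.}
A \emph{$k$-net of order $N$} consists of $N^2$ points together with $k$ partitions of them (the \emph{classes}) into $N$ \emph{lines} of size $N$, such that lines from different classes have exactly one common point. We allow $N=1$. For $N>1$ this amounts to $k-2$ mutually orthogonal Latin squares. A \emph{transversal} is a set of points meeting each line exactly once.

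\para{Bases.}
A vector $u\ne0$ is \emph{unbiased} to an orthonormal basis $B$ if $|\ip bu|$ is the same for all $b\in B$. Orthonormal bases are \emph{mutually unbiased} if every vector in each of them is unbiased to all of the others. We regard $k$ copies of $\{1\}$ as MUBs of $\C^1$.

If $m$ is a prime power then $\C^m$ has a complete set of MUBs with coordinates in $\A$ \cite{WF}. For an odd prime $m$ the \emph{standard} one consists of the coordinate basis and the bases $\{m^{-1/2}(\zeta^{tx^2+jx})_{x\in\Z_m}\mid j\in\Z_m\}$, $t\in\Z_m$, where $\zeta$ is a primitive $m$th root of $1$. For $m=2$ it consists of the eigenbases of the Pauli matrices. Any complete set satisfies
\begin{equation}\label{design}
\sum_b|\ip bu|^4=2\quad\text{for every unit vector $u$},
\end{equation}
where $b$ runs through all $m(m+1)$ basis vectors \cite{KR}. For $m>1$ it therefore has no unbiased vector.

Chebotar\"ev's theorem states that all minors of the Fourier matrix of prime order $m$ are nonzero. Consequently \cite{Tao}:
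\begin{equation}\label{Cheb}
\parbox{.8\textwidth}{if $m$ is prime and $0\ne u\in\C^m$, then $u$ and its Fourier transform together have at least $m+1$ nonzero coordinates.}
\end{equation}

Given MUBs $\cB=(B_1,\dots,B_k)$ of $\C^m$, let $s_i(u)$ be the number of nonzero coordinates of $u$ with respect to $B_i$. Call $\cB$ \emph{diffuse} if
\[
\sum_{h\ne i}s_h(u)>(k-1)m/2\qquad\text{for all $i$ and all $u\ne0$.}
\]

\begin{lemma}\label{diffuse}
$\cB$ is diffuse in each of the following cases:
{\rm(i)} $m=1$;
{\rm(ii)} $m$ is prime and $\cB$ is part of the standard complete set;
{\rm(iii)} $\cB$ is complete.
\end{lemma}

\begin{proof}
(i) is clear.

(ii) The transition matrix between two standard bases is obtained from the Fourier matrix by scaling and permuting rows and columns (for odd $m$, complete the square). By \eqref{Cheb}, $s_h(u)+s_{h'}(u)\ge m+1$ whenever $h\ne h'$. Average over the pairs avoiding $i$.

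(iii) Let $\|u\|=1$. The basis $B_h$ contributes at least $1/s_h(u)$ to \eqref{design}, so $\sum_{h\ne i}1/s_h(u)<2$. This sum has $k-1=m$ terms, so $\sum_{h\ne i}s_h(u)>m^2/2$ by the Cauchy--Schwarz inequality.
\end{proof}

\para{Fields.}
Let $K$ be the algebraic closure in $\C$ of $\Q(t_1,\dots,t_n)$, where the $t_r$ are algebraically independent. Two standard facts will be used \cite[Chs.~VIII, XII]{Lang}.

First, each derivation $t_r\,\partial/\partial t_r$ extends uniquely to $K$. The elements killed by a given set of these derivations are exactly those algebraic over the field generated by the remaining $t_r$. In particular, $\A$ is the set killed by all of them.

Second, let $y_1,\dots,y_f\in K$ be algebraically independent over a subfield $F$. Then there is a valuation $v\colon K^*\to\Q$ that vanishes on $F^*$ and takes any prescribed integer values at $y_1,\dots,y_f$. (Enlarge the $y_r$ to a transcendence basis, define $v$ on polynomials as the least weighted degree of a term, and extend.) We put $v(0)=\infty$.

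\section{Bases from nets}\label{construction}

Fix a $k$-net $\cN$ of order $N$, and MUBs $\cB=(B_1,\dots,B_k)$ of $\C^m$ with coordinates in $\A$, where $B_i=\{b_{i1},\dots,b_{im}\}$. Let $d=mN^2$, and write the vectors of $\C^d$ as $\psi=(\psi_c)$, with one component $\psi_c\in\C^m$ for each point $c$ of $\cN$.

For each line $L$ choose a unitary $N\times N$ matrix $H_L$, with columns indexed by the points of $L$, whose entries are in $\A$ and have absolute value $N^{-1/2}$. The Fourier matrix will do.

A \emph{port} is a triple $e=(i,c,j)$ with $1\le i\le k$, $c$ a point and $1\le j\le m$. We say that it has \emph{class} $i$ and is \emph{at} $c$. If $L$ is a line of the $i$th class and $1\le j\le m$, then the $N$ ports $(i,c,j)$, $c\in L$, form the \emph{slot} $(i,L,j)$. The slots partition the ports.

Choose a complex number $z_e$ of absolute value $1$ for each port $e$. Call $z=(z_e)$ \emph{generic} if these numbers are algebraically independent. For each slot $(i,L,j)$ and $1\le t\le N$, let $u_{iLjt}\in\C^d$ have components
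\[
(u_{iLjt})_c=\begin{cases}\overline{H_L(t,c)\,z_{icj}}\;b_{ij}&\text{if }c\in L,\\ 0&\text{otherwise.}\end{cases}
\]
For fixed $i$ these vectors form an orthonormal basis. Two of them with different $i$ are both nonzero at only one point, so their inner product has absolute value $N^{-1}m^{-1/2}=d^{-1/2}$. Hence we have a set $\cM(z)$ of $k$ MUBs of $\C^d$. When all $z_e=1$ it is the tensor product of $\cB$ with the MUBs of \cite{WB}.

\begin{theorem}\label{main}
Assume that $\cB$ is diffuse and $z$ is generic. A vector $\psi$ is unbiased to all members of $\cM(z)$ if and only if $\{c\mid\psi_c\ne0\}$ is a transversal of $\cN$ and the nonzero $\psi_c$ have equal norms and are unbiased to all members of $\cB$.

In particular, $\cM(z)$ is strongly unextendible if $\cN$ has no transversal or $\cB$ is strongly unextendible.
\end{theorem}

\begin{remarks}
Generic phases can be written down. By the Lindemann--Weierstrass theorem one can use $z_e=\exp\sqrt{-\ell_e}$ for distinct primes $\ell_e$.

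By compactness, the set of all $z$ for which $\cM(z)$ has an unbiased unit vector is closed. Therefore the last assertion of the theorem holds for a dense open set of $z$, and in particular for suitable roots of unity.
\end{remarks}

\section{Generic phases}\label{proof}

Let $z$ be generic, and let $K$ be the algebraic closure of $\Q(z_e\mid e\text{ a port})$ in $\C$. Write $\partial_e$ for the derivation $z_e\,\partial/\partial z_e$ of $K$. We do not assume that $\cB$ is diffuse until Section~\ref{count}.

Let $\psi$ be unbiased to all members of $\cM(z)$, and scaled so that $\|\psi\|^2=mN$. For a port $e=(i,c,j)$ put
\[
x_e=\ip{b_{ij}}{\psi_c},\qquad a_e=z_ex_e,\qquad \rho_e=|x_e|^2=|a_e|^2,\qquad w_c=\|\psi_c\|^2 .
\]
For a slot $\sigma=(i,L,j)$ let $a_\sigma=(a_e)_{e\in\sigma}\in\C^N$. Then $\ip{u_{iLjt}}\psi$ is the $t$th coordinate of $H_La_\sigma$, so our assumption says that
\begin{equation}\label{flat}
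\text{all coordinates of all the vectors $H_La_\sigma$ have absolute value $N^{-1/2}$.}
\end{equation}
For every slot $\sigma$, class $i$, point $c$ and line $L$, it follows that
\begin{equation}\label{sums}
\sum_{e\in\sigma}\rho_e=1,\qquad \sum_j\rho_{icj}=w_c,\qquad \sum_{c\in L}w_c=m .
\end{equation}

Since $\bar z_e=z_e^{-1}$, the field $K$ is closed under complex conjugation, and $K\cap\mathbb R$ is real closed. Condition \eqref{flat} is a system of polynomial equations over $K\cap\mathbb R$ in the real and imaginary parts of $\psi$. By Tarski's transfer principle, a system of polynomial equations and inequalities over a real closed subfield of $\mathbb R$ has a solution in that subfield if it has a real solution \cite[Ch.~5]{BCR}. Hence
\begin{equation}\label{Tarski}
\parbox{.8\textwidth}{for each solution of \eqref{flat} there is a solution in $K^d$ having the same set $\{e\mid x_e\ne0\}$.}
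\end{equation}

\subsection{Derivations}

The unit vectors unbiased to a given basis form a Lagrangian torus. In \cite{KJR,IW} this is what produces unbiased vectors for two bases. For three or more bases it has a different effect.

\begin{lemma}\label{weights}
Assume that $\psi\in K^d$, and let $e$ and $e'$ be ports.
\begin{itemize}
\item[\rm(i)] If $e$ and $e'$ have different classes then $\partial_{e'}\rho_e=0$.
\item[\rm(ii)] If $e$ and $e'$ have the same class then $\partial_{e'}\rho_e=\partial_e\rho_{e'}$.
\item[\rm(iii)] $w_c\in\A$ for every point $c$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in K$ put $\omega(y)=\partial_e(y)\,\partial_{e'}(\bar y)-\partial_{e'}(y)\,\partial_e(\bar y)$. For a vector $\xi=(\xi_\nu)$ over $K$ put $\omega(\xi)=\sum_\nu\omega(\xi_\nu)$. There are three rules.
\begin{itemize}
\item[(a)] $\omega(U\xi)=\omega(\xi)$ if $U$ is unitary with entries in $\A$, since the derivations kill $\A$.
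\item[(b)] $\omega(y)=0$ if $y\bar y\in\A$. This is clear if $y=0$, and otherwise $\bar y$ is a constant multiple of $y^{-1}$.
\item[(c)] $\omega(a_g)=\omega(x_g)+\delta_{ge}\,\partial_{e'}\rho_g-\delta_{ge'}\,\partial_e\rho_g$ for each port $g$, by the product rule applied to $a_g=z_gx_g$ and $\bar a_g=z_g^{-1}\bar x_g$.
\end{itemize}
Let $e$ and $e'$ have classes $i$ and $i'$. Sum (c) over all ports $g$ of a class $h$. By (a), (b) and \eqref{flat}, each slot contributes $\omega(a_\sigma)=\omega(H_La_\sigma)=0$ to the left side. By (a), the terms $\omega(x_g)$ add up to $\omega(\psi)$. Thus, for every $h$,
\[
0=\omega(\psi)+\delta_{hi}\,\partial_{e'}\rho_e-\delta_{hi'}\,\partial_e\rho_{e'} .
\]
Since $k\ge3$ we can choose $h\ne i,i'$, and find that $\omega(\psi)=0$. Now $h=i$ gives (i) and (ii).

Given $e'$, choose $i\ne i'$. Then $w_c=\sum_j\rho_{icj}$ is killed by $\partial_{e'}$, by (i). This proves (iii).
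\end{proof}

\subsection{Valuations}\label{valuations}

The next lemma uses the familiar fact that a valuation determines a chain of flats of a matroid \cite{AK}. The idea of extracting two vectors with disjoint supports from a continuous family of unbiased vectors is due to Haagerup \cite{Ha}.

Let $\A\subseteq F\subseteq K$ be fields, and let $v$ be a valuation of $K$ vanishing on $F^*$. Let $(\varphi_e)_{e\in E}$ be a finite family of linear forms on $\C^n$ with coefficients in $\A$, and let $\xi\in K^n$ satisfy
\[
|\varphi_e(\xi)|^2\in F\qquad\text{for all }e\in E .
\]
The \emph{levels} of $\xi$ are the distinct finite values $\gamma_1<\dots<\gamma_f$ of $v(\varphi_e(\xi))$. For $0\le r\le f$, let $E_r$ be the set of $e$ for which this value is one of the first $r$ levels, and let $E_r'$ be the set for which it is one of the last $f-r$. For $S\subseteq E$ put
\[
U(S)=\{u\in\C^n\mid\varphi_e(u)=0\text{ for all }e\notin S\}.
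\]

\begin{lemma}\label{levels}
$\dim U(E_r)\ge r$ and $\dim U(E'_r)\ge f-r$.
\end{lemma}

\begin{proof}
Linear dependence among the $\varphi_e$ is the same over $\C$ as over $\A$.

Let $W_r$ be the span of the $\varphi_e$ with $e\notin E_r$. If $r\ge1$ and $\varphi$ is an $\A$-linear combination of these forms, then $v(\varphi(\xi))>\gamma_r$. Hence a form $\varphi_e$ of level $\gamma_r$ lies in $W_{r-1}$ but not in $W_r$. So $W_0\supsetneq\dots\supsetneq W_r$, and $\dim U(E_r)=n-\dim W_r\ge r$.

Let $W'_r$ be the span of the $\varphi_e$ with $e\notin E'_r$. By hypothesis, $v(\overline{\varphi_e(\xi)})=-v(\varphi_e(\xi))$ whenever $\varphi_e(\xi)\ne0$. If $r<f$ and $\varphi$ is an $\A$-linear combination of the forms spanning $W'_r$, it follows that $v(\overline{\varphi(\xi)})>-\gamma_{r+1}$. Hence a form of level $\gamma_{r+1}$ lies in $W'_{r+1}$ but not in $W'_r$. So $W'_r\subsetneq\dots\subsetneq W'_f$, and $\dim U(E'_r)\ge f-r$.
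\end{proof}

We combine this with a dimension version of the Donoho--Stark uncertainty principle \cite{DS}.

\begin{lemma}\label{half}
Let $H$ be one of the matrices $H_L$. Suppose that $a\in K^N$ has exactly $s\ge2$ nonzero coordinates, and that all coordinates of $a$ and $Ha$ have absolute values in $\A$. Then the coordinates of $a$ generate a field of transcendence degree at most $s/2$.
\end{lemma}

\begin{proof}
Take a transcendence basis among the coordinates of $a$, and a valuation that vanishes on $\A^*$ and has distinct values on this basis. Use $F=\A$, $\xi=a$ and the $2N$ forms $u\mapsto u_c$ and $u\mapsto(Hu)_t$. The transcendence degree is at most the number $f$ of levels, so it suffices to prove that $f\le s/2$. We may assume that $f\ge2$.

Let $r=\lfloor f/2\rfloor$. The set $E_r$ consists of a set $I$ of columns and a set $J$ of rows of $H$. Similarly, $E_r'$ consists of $I'$ and $J'$. Here $|I|+|I'|=s$ and $|J|+|J'|\le N$.

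The $J\times I$ submatrix of $H$ preserves the norm of each vector in $U(E_r)$. Hence the sum $|I||J|/N$ of the squared absolute values of its entries is at least $\dim U(E_r)\ge r$. Likewise $|I'||J'|/N\ge f-r$. By the Cauchy--Schwarz inequality,
\[
\sqrt r+\sqrt{f-r}\le\sqrt{|I||J|/N}+\sqrt{|I'||J'|/N}\le\sqrt s .
\]
Thus $s\ge f+2\sqrt{r(f-r)}\ge f+\sqrt{f^2-1}>2f-1$, and so $s\ge2f$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{count}

If $\psi$ has the stated form then $\psi$ and $u_{iLjt}$ are both nonzero at exactly one point, and $|\ip{u_{iLjt}}\psi|$ does not depend on $i,L,j,t$.

Conversely, let $\psi$ satisfy \eqref{flat}. Call a slot \emph{shared} if it has at least two ports $e$ with $x_e\ne0$. We claim that
\begin{center}
$(\star)$\quad\emph{no slot is shared.}
\end{center}
By \eqref{Tarski}, in proving $(\star)$ we may assume that $\psi\in K^d$.

\smallskip
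1. \emph{Each $\psi_c$ has the form $\lambda_cy_c$ with $y_c\in\A^m$, $\lambda_c\in K$ and $|\lambda_c|=1$.}
We may assume that $\psi_c\ne0$. Fix $i$, and let $F$ be the algebraically closed field consisting of the elements of $K$ killed by all $\partial_e$ with $e$ of class $i$. By Lemma~\ref{weights}(i), $\rho_{hcj}\in F$ whenever $h\ne i$. Thus Section~\ref{valuations} applies to $\xi=\psi_c$ and the forms $\ip{b_{hj}}{\cdot\,}$ with $h\ne i$.

Suppose that $\psi_c$ is not a multiple of a vector in $F^m$. Then two nonzero numbers $x_{hcj}$ with $h\ne i$ have a ratio that is transcendental over $F$, so some valuation vanishing on $F^*$ gives $\psi_c$ at least two levels. Lemma~\ref{levels} provides nonzero vectors $u\in U(E_1)$ and $u'\in U(E'_1)$. Since $E_1$ and $E_1'$ are disjoint,
\[
\sum_{h\ne i}s_h(u)+\sum_{h\ne i}s_h(u')\le(k-1)m,
\]
whereas $\cB$ is diffuse.

Therefore the ratios of the coordinates of $\psi_c$ are killed by all $\partial_e$ with $e$ of class $i$. As $i$ was arbitrary, they lie in $\A$. So does $\|\psi_c\|$, by Lemma~\ref{weights}(iii). This proves the assertion. In particular, \emph{all $\rho_e$ lie in $\A$.}

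\smallskip
Now suppose that $(\star)$ fails. Let $T$ be the set of ports $e$ that lie in shared slots and have $x_e\ne0$. Let $C$ be the set of points at which there is a port from $T$. By \eqref{sums}, $0<\rho_e<1$ if $e\in T$, and $\rho_e\in\{0,1\}$ otherwise.

\smallskip
2. $|C|\le|T|/2$.
Suppose that some point $c$ has only one port from $T$, say of class $i$. Then $\sum_j\rho_{icj}$ is not an integer, while $\sum_j\rho_{hcj}$ is an integer for $h\ne i$. But both sums equal $w_c$.

\smallskip
3. \emph{Counting transcendentals.}
After multiplying $\psi$ by a scalar of absolute value $1$ from $K$, we may assume that $\lambda_c=1$ for one point $c\in C$. For $e=(i,c,j)\in T$ we have
\[
z_e=\frac{a_e}{\lambda_c\ip{b_{ij}}{y_c}},\qquad\text{with }\ip{b_{ij}}{y_c}\in\A^*.
\]
By Lemma~\ref{half}, applied to each shared slot, the $a_e$ with $e\in T$ generate a field of transcendence degree at most $|T|/2$. The $\lambda_c$ with $c\in C$ add at most $|C|-1$ to this. Since the $z_e$ are algebraically independent,
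\[
|T|\le|T|/2+|C|-1\le|T|-1 .
\]
This contradiction proves $(\star)$.

\smallskip
4. \emph{The transversal.}
Return to an arbitrary solution $\psi$ of \eqref{flat}. By $(\star)$ and \eqref{sums}, every $\rho_e$ is $0$ or $1$, so $s_i(\psi_c)=w_c$ for all $i$ and $c$. Since $\cB$ is diffuse, $w_c>m/2$ whenever $\psi_c\ne0$. By \eqref{sums}, each line then has exactly one point $c$ with $\psi_c\ne0$, and $w_c=m$ for that point. Thus these points form a transversal, and at each of them $|\ip{b_{ij}}{\psi_c}|=1$ for all $i$ and $j$. \qed

\section{Small unextendible sets}\label{examples}

\subsection{Cyclic nets}

Suppose that $N$ has no prime factor less than $p$. The level sets of the $p+1$ functions $x$ and $y+tx$, $0\le t<p$, are the lines of a $(p+1)$-net $\cN(N,p)$ on $\Z_N^2$. If $p$ divides $N$ then this net has no transversal (Appendix~\ref{appendix}).

\begin{theorem}\label{cyclic}
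Let $d>1$ be a square or a prime times a square, and let $p$ be its least prime factor. Then $\C^d$ has a strongly unextendible set of $p+1$ MUBs.
\end{theorem}

\begin{proof}
Write $d=mN^2$ with $m=1$ or $m$ prime, and let $\cN=\cN(N,p)$. If $m>1$ then $m\ge p$, and we let $\cB$ consist of $p+1$ of the standard bases of $\C^m$. In either case $\cB$ is diffuse by Lemma~\ref{diffuse}.

If $p$ divides $N$ then $\cN$ has no transversal. Otherwise $m=p$, so $\cB$ is complete and hence strongly unextendible. Apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qubits}]
Theorem~\ref{cyclic} applies to $d=2^n$ and gives three bases. Two do not suffice \cite{KJR,IW}.
\end{proof}

\subsection{Complete sets}

\begin{theorem}\label{complete}
If $q$ is a prime power and there is a $(q+1)$-net of order $N$, then $\C^{qN^2}$ has a strongly unextendible set of $q+1$ MUBs.
\end{theorem}

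\begin{proof}
Use a complete set in $\C^q$, Lemma~\ref{diffuse}(iii) and Theorem~\ref{main}.
\end{proof}

Such a net exists for every prime power $N\ge q$, and for all sufficiently large $N$ \cite{CES}. For example, $\C^{2^n}$ has a strongly unextendible set of size $2^r+1$ whenever $1\le r\le n/3$ and $r\equiv n\pmod2$.

\subsection{Latin squares}

If only a whole basis is to be excluded, then three bases also suffice in the odd dimensions of the following theorem.

\begin{theorem}\label{bachelor}
If $m$ is $1$ or a prime and $N\ne1,3$, then $\C^{mN^2}$ has an unextendible set of three MUBs.
\end{theorem}

\begin{proof}
For each $N\ne1,3$ there is a Latin square of order $N$ having a cell $c$ that lies in no transversal \cite{WW}. Let $\cN$ be the corresponding $3$-net, and let $\cB$ be as in Lemma~\ref{diffuse}(i) or (ii). By Theorem~\ref{main}, all vectors unbiased to $\cM(z)$ lie in the proper subspace $\psi_c=0$.
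\end{proof}

\begin{example}\label{sixteen}
In \cite[Sec.~VII]{GMMP}, the construction of \cite{WB} is applied to a real Hadamard matrix and a Latin square of order $4$ with no orthogonal mate. The resulting triple in $\C^{16}$ is found to extend to five MUBs. Such a square is isotopic to the table of $\Z_4$, and so has no transversal. Thus \emph{some hypothesis on $z$ is needed in Theorem~\ref{main}}: the same ingredients with generic phases give a strongly unextendible triple.
\end{example}

\section{Affine planes of prime order}\label{planes}

When $\cN$ is an affine plane of prime order there is a result that does not need $\cB$ to be diffuse.

\begin{theorem}\label{plane}
If all prime factors of $m$ exceed $p$, then $\C^{p^2m}$ has a strongly unextendible set of $p+1$ MUBs.
\end{theorem}

For example, four bases suffice in every odd dimension that is divisible by $9$ but not by $27$. The proof uses one more property of levels.

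\begin{lemma}\label{mass}
In Section~\ref{valuations}, let the forms be $\varphi_{ij}=\ip{b_{ij}}{\cdot\,}$ on $\C^m$, for all $i$ and $j$. Then for each $\gamma\in\Q$, the sum of $|\varphi_{ij}(\xi)|^2$ over those $j$ for which $v(\varphi_{ij}(\xi))=\gamma$ does not depend on $i$.
\end{lemma}

\begin{proof}
It suffices to show that $M_i=\sum_{j:\,(i,j)\in E_r}|\varphi_{ij}(\xi)|^2$ is independent of $i$ for $1\le r\le f$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $U(E_r)$ and $U(E_r')$; their entries are in $\A$. Put $u=\Pi\xi$ and $\eta=(1-\Pi')\xi$.

Since $1-\Pi$ vanishes on $U(E_r)$, its rows are $\A$-linear combinations of the $\varphi_e$ with $e\notin E_r$. So all coordinates of $\xi-u$ have value $>\gamma_r$. In the same way, the complex conjugates of the coordinates of $\eta$ have value $\ge-\gamma_r$.

We have $\varphi_e(\eta)=\varphi_e(\xi)$ for $e\in E_r$, and $\varphi_e(u)=0$ for $e\notin E_r$. Therefore
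\[
M_i=\ip\eta u+\sum_{j:\,(i,j)\in E_r}\overline{\varphi_{ij}(\eta)}\,\varphi_{ij}(\xi-u),
\]
and the last sum has positive value. Then $M_i-M_h$ is an element of $F$ with positive value, and so is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $\cN=\cN(p,p)$, the affine plane of order $p$, and let each $H_L$ be the Fourier matrix. Tensor products of standard bases give $p+1$ MUBs $\cB$ of $\C^m$ with coordinates in $\A$. Let $z$ be generic, and suppose that \eqref{flat} has a solution $\psi$. By \eqref{Tarski} we may assume that $\psi\in K^d$.

\smallskip
1. $w_c=m/p$ \emph{for every point $c$.} Adding the last equation of \eqref{sums} over the $p+1$ lines on $c$ gives $(p+1)m=pw_c+\|\psi\|^2=pw_c+pm$.

\smallskip
2. \emph{The field $F$.} Let $F$ be the algebraic closure of the field generated by all ratios $z_{icj}/z_{ic1}$. The $z_{ic1}$ are algebraically independent over $F$, and $F$ consists of the elements killed by all of the derivations $\Delta_{ic}=\sum_j\partial_{icj}$. By Lemma~\ref{weights}, $\Delta_{ic}\rho_e=0$ if $e$ does not have class $i$, while $\Delta_{ic}\rho_e=\partial_ew_c=0$ if it does. Thus all $\rho_e$ lie in $F$.

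\smallskip
3. \emph{The valuation.} Each point is on $p+1$ lines and each line has $p$ points. By Hall's marriage theorem, we can assign to each point $c$ a line $L(c)$ on $c$ so that different points receive different lines. Choose $v$ vanishing on $F^*$ such that $v(z_{ic1})=0$ if $L(c)$ is in the $i$th class and $v(z_{ic1})=1$ otherwise. Then $v(z_{icj})=v(z_{ic1})$ for all $j$. By Lemma~\ref{mass},
\[
\mu_c(\gamma)=\sum_{j:\,v(x_{icj})=\gamma}\rho_{icj}
\]
does not depend on $i$. Clearly $\sum_\gamma\mu_c(\gamma)=w_c$, with finitely many nonzero terms.

\smallskip
4. \emph{All nonzero $a_e$ in a slot $\sigma$ have the same value.} Otherwise apply Lemma~\ref{levels} to $\xi=a_\sigma$ and the $2p$ forms $u\mapsto u_c$ and $u\mapsto(H_Lu)_t$. Both $U(E_1)$ and $U(E'_1)$ are nonzero. By \eqref{Cheb}, each of the disjoint sets $E_1$ and $E_1'$ has at least $p+1$ members, which is impossible.

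\smallskip
5. \emph{Divisibility.} By step 1, some $\mu_c(\gamma)$ is not an integer. Choose such a pair $c,\gamma$ with $\gamma$ minimal, and let $L(c)$ be in the $i$th class. Add up the $\rho_e$ over all ports $e=(i,c',j)$ such that $c'\in L(c)$ and $v(a_e)=\gamma$. By step 4 and \eqref{sums}, each slot contributes $0$ or $1$, so the total is an integer. By the choice of $v$, the total is also
\[
\mu_c(\gamma)+\sum_{c'\in L(c)-\{c\}}\mu_{c'}(\gamma-1).
\]
By minimality, all terms after the first are integers. This is a contradiction.
\end{proof}

\section{Concluding remarks}

The conjecture in \cite{GMMP} concerns the eigenbases of specific Weyl--Heisenberg operators. We have obtained sets of the conjectured size in the dimensions of Theorems~\ref{cyclic} and~\ref{plane}, but we have not proved that conjecture. Our arguments need phases that can be varied, and Example~\ref{sixteen} shows that special phases can behave differently. For the same reason they say nothing about sets consisting of eigenbases of Pauli classes, as in \cite{MBGW,Th}.

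The method gives nothing new in squarefree dimensions. In odd prime power dimensions we do not know the least size. Theorem~\ref{main} would produce a strongly unextendible triple from a Latin square of odd order with no transversal, but Ryser's conjecture asserts that there is no such square.

\begin{question}
Is there a strongly unextendible triple of MUBs in every sufficiently large odd square dimension?
\end{question}

\appendix

\section{Transversals of cyclic nets}\label{appendix}

The following fact is known. For $p=2$ it goes back to Euler, and the corresponding maximal sets of Latin squares for all $p$ are due to Evans \cite{Ev}. We include a proof for completeness.

\begin{lemma}
If $p$ is the least prime factor of $N$, then $\cN(N,p)$ has no transversal.
\end{lemma}

\begin{proof}
Write $N=p^an$ with $p\nmid n$, and put $S_a=\sum_{u=0}^{p^a-1}u^{p-1}$. As $(x,y)$ runs through a transversal, each of $x$ and $y+tx$ ($0\le t<p$) runs through $\Z_N$. Hence the sum of its $(p-1)$st powers is $nS_a$ modulo $p^a$. Sum the identity
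\[
\sum_{t=0}^{p-1}(-1)^{p-1-t}\binom{p-1}t(y+tx)^{p-1}=(p-1)!\,x^{p-1}
\]
over the transversal. The coefficients on the left add up to $0$, so $p^a$ divides $(p-1)!\,nS_a$, and hence divides $S_a$.

If $p=2$ then $S_a=2^{a-1}(2^a-1)$, a contradiction. If $p$ is odd then $S_1\equiv-1\pmod p$. For $a\ge2$, the binomial theorem gives
\[
\sum_{h=0}^{p-1}(u+hp^{a-1})^{p-1}\equiv pu^{p-1}\pmod{p^a},
\]
so $S_a\equiv pS_{a-1}\pmod{p^a}$. By induction $S_a\equiv-p^{a-1}\pmod{p^a}$, which is again a contradiction.
\end{proof}

\end{document}
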